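\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathfrak H}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\bH}{\mathbb H}
\newcommand{\Hr}{\mathbb H_{\rm red}}
\newcommand{\p}{\mathsf p}
\newcommand{\q}{\mathsf q}
\newcommand{\dG}{d\Gamma}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Dark solitons and their emergence\\ from the yrast states of the Lieb--Liniger gas}
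\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ bosons on a ring with repulsive contact interaction, in their lowest state at fixed total momentum. These states, Lieb's type II excitations, have been conjectured since the 1970s to be dark solitons, although their density is flat. We prove this in the mean-field limit, for every coupling constant and every non-integer momentum per particle. We first show that the Gross--Pitaevskii energy has a unique and nondegenerate minimizer at fixed momentum, up to symmetries. We then prove that a single measurement of the particle positions reproduces this wave at a random location, including its phase, with error $O(N^{-1/2})$. We also determine each low eigenvalue up to $o(1)$. The proof matches the momentum of the state with that of a traveling wave and removes the translations by a modulation argument, following a scheme recently devised for the Kuramoto mean field game.
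\end{abstract}

{\footnotesize\noindent\textbf{AMS-Subject Classification} 81V73, 35Q55, 35C07, 82B23\\
\textbf{Keywords} Lieb--Liniger gas; yrast states; dark solitons; mean-field limit; Bogoliubov theory; modulation}

\section{Introduction}

Our subject is the Lieb--Liniger Hamiltonian
\begin{equation}\label{LL}
H_N=-\sum_{j=1}^N\partial_{x_j}^2+\frac{2\pi g}{N-1}\sum_{i<j}\delta(x_i-x_j)\tag{LL}
\end{equation}
for large $N$, and the traveling waves hidden in its eigenfunctions. It describes $N$ bosons on $\T=\R/2\pi\Z$ with repulsion $g\ge0$, and it is defined by its quadratic form in the space $\HH_N$ of symmetric $L^2$ functions. Throughout, the measure on $\T$ has total mass one and $D=-i\partial_x$. The momentum $\PP_N=\sum_jD_j$ commutes with $H_N$. We denote its eigenspaces by $\HH_{N,P}$, $P\in\Z$, and the eigenvalues of $H_N$ in $\HH_{N,P}$ by $E_0(N,P)\le E_1(N,P)\le\dots$. An eigenfunction for $E_0(N,P)$ is called an \emph{yrast state}. By Galilean invariance, $P$ only matters modulo $N$.

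The model was solved by the Bethe ansatz in \cite{LL}. Lieb \cite{Lieb} found two branches of excitations. The first corresponds to Bogoliubov's phonons, while the second, called type II, had no counterpart in that theory. Kulish, Manakov and Faddeev \cite{KMF} and Ishikawa and Takayama \cite{IT} observed that at weak coupling its dispersion relation is that of the dark solitons of the Gross--Pitaevskii equation, and proposed to identify the two. A dispersion relation, however, does not describe a state. Eigenfunctions of $\PP_N$ have constant density, so no soliton can be seen in it. The question has since been studied numerically and through form factors \cite{KCU,SKKD,SB}. In particular, Syrwid and Sacha \cite{SS} simulated successive position measurements in a type II state. They saw the wave function of the last particle approach a dark soliton, whose location changed from one run to the next. To our knowledge, none of this has been proved.

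\medskip
Let us recall what is known rigorously in the scaling of \eqref{LL}. Bogoliubov's theory has been justified for the homogeneous gas \cite{Sei,DN} and around general nondegenerate Hartree minimizers \cite{LNSS}. Nam and Seiringer \cite{NS} treated excited Hartree solutions and degenerate minimizers. The closest result is that of Brooks and Seiringer \cite{BS}, who obtained the ground state energy of a self-bound, translation invariant gas up to $o(1)$. These works do not describe the lowest states in a sector with non-integer $P/N$. Such states lie above the ground state by an energy of order $N$. Nor can they be reached by passing to a rotating frame, where for $g>0$ the mean-field minimizers are always plane waves.

\medskip
We start with the waves. Set
\[
\E(f)=\int|f'|^2+\frac g2\int|f|^4,\qquad \PP(f)=\langle f,Df\rangle,\qquad
e(g,p)=\min\{\E(f):\|f\|=1,\ \PP(f)=p\}.
\]
For $p\notin\Z$, a minimizer solves
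\begin{equation}\label{GP}
D^2u-\xi Du+g|u|^2u=\mu u
\end{equation}
for some $\xi,\mu\in\R$, so it is the profile of a Gross--Pitaevskii wave of speed $\xi$. For $\alpha,\beta>0$ and $t=\alpha+\beta$, let
\begin{equation}\label{uab}
u_{\alpha,\beta}(x)=\frac1{\sqrt{2g}}\sum_{n\in\Z}\frac{e^{inx}}{\sinh(tn-\alpha)} .
\end{equation}

\begin{theorem}\label{thm:waves}
Let $g>0$ and $p\in(0,1)$. Exactly one of the functions \eqref{uab} has norm one and momentum $p$; call it $u=u_{g,p}$. The minimizers for $e(g,p)$ are the functions $e^{i\vartheta}u(\cdot-s)$, and they are nondegenerate in the sense of \eqref{gap} below. The same holds for $g=0$, with $u_{0,p}=-\sqrt{1-p}+\sqrt p\,e^{ix}$.
\end{theorem}

This is the dark soliton on the ring, with its density dip at $x=0$. The family is classical (see \cite{CCR}), and its local minimality and orbital stability were studied by Gallay and H\u{a}r\u{a}gu\c{s} \cite{GH}. We need global uniqueness as well, and give a short self-contained proof.

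\medskip
To locate the dip in a configuration of particles, we use the order parameter
\[
Z=-\frac1N\sum_{j=1}^Ne^{ix_j},\qquad \Theta=\arg Z\in(-\pi,\pi].
\]
We write $\Theta'$ for the same angle computed from $x'=(x_2,\dots,x_N)$. In any state of $\HH_{N,P}$, the angle $\Theta$ is uniformly distributed. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $N\to\infty$ along any sequence, with $g_N\to g\in[0,\infty)$ and $p_N=P_N/N\to p\in(0,1)$. Put $u_N=u_{g_N,p_N}$ and $u=u_{g,p}$.
\begin{enumerate}
\item[(a)] For every $j\ge0$,
\[
E_j(N,P_N)=Ne(g_N,p_N)+\lambda_j+o(1),
\]
where $\lambda_0<\lambda_1\le\dots$ are the eigenvalues of the quadratic Hamiltonian \eqref{Hred}.
\item[(b)] Let $\Psi_N\in\HH_{N,P_N}$ be normalized, with energy $E_0(N,P_N)+O(1)$. There is $C$ such that
\begin{equation}\label{last}
\int_{\T^{N-1}}\min_{c\in\mathbb C}\big\|\Psi_N(\cdot,x')-c\,u_N(\cdot-\Theta')\big\|_{L^2(\T)}^2\,dx'\le\frac CN ,
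\end{equation}
and, for every Lipschitz function $\varphi$,
\begin{equation}\label{shot}
\int_{\T^N}\Big|\frac1N\sum_j\varphi(x_j-\Theta)-\int\varphi|u_N|^2\Big|^2|\Psi_N|^2\le\frac{C}{N}\|\varphi\|_{W^{1,\infty}}^2 .
\end{equation}
The normalized $k$-particle density matrices of $\Psi_N$ converge in trace norm to the average over $s\in\T$ of the projections on $u(\cdot-s)^{\otimes k}$.
\item[(c)] Let $g_0>0$ and let $I\subset(0,1)$ be compact. For $N$ large, all $g\le g_0$ and all $P/N\in I$, the eigenvalue $E_0(N,P)$ is simple and the yrast state is Lieb's type II state.
\end{enumerate}
\end{theorem}

Estimate \eqref{last} is the phenomenon observed in \cite{SS}. Once $N-1$ particles have been detected, the last one is in the soliton state, with the correct phase profile, at the position indicated by the data. Estimate \eqref{shot} says that one snapshot recovers the soliton density at the rate of independent sampling. Part (a) gives the first quantum correction to the dispersion relation and the excitation spectrum above the soliton.

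\medskip
The plan of the proof is borrowed from Cirant, Ghattassi, Masmoudi and Verzini \cite{CGMV}, who studied the long-time stability of waves in the Kuramoto mean field game. They compare a solution with the wave that has exactly the same momentum. The resulting quadratic form is coercive except in the direction of translations, and they remove that direction by modulating the phase. We take the same three steps, with $u_N$ as the matched wave and $\Theta$ as the phase.

The new difficulty is that $\Theta$ and $\PP_N$ are conjugate observables, so the momentum condition and the phase condition cannot hold together. We therefore multiply $\Psi_N$ by a Gaussian in $\Theta$ of width $(\kappa N)^{-1/2}$. This is an exact isometry of $\HH_{N,P_N}$. It breaks the symmetry at an energy cost $O(\kappa)$, and it produces a state that is condensed in $u_N$ up to $O(1)$ particles. We let $N\to\infty$ first and $\kappa\to0$ afterwards. In physics this device is known as the method of collective coordinates \cite{GS}, and localizing the center of the gas is also a main step in \cite{BS}. The expansion around the condensate follows \cite{LNSS}.

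\medskip
We stress the scope of the result. The length of the ring is of order $\sqrt g$ healing lengths; it is arbitrary, but it stays bounded as $N\to\infty$. The thermodynamic limit is not treated. The Bethe ansatz is used only to name the state in (c).

Section~\ref{sec:waves} proves Theorem~\ref{thm:waves} and introduces the limiting Hamiltonian. Section~\ref{sec:many} proves Theorem~\ref{thm:main}. The expansion of $H_N$ is computed in Appendix~\ref{app}.

\section{Dark solitons at fixed momentum, and their coercivity}\label{sec:waves}

Minimizers for $e(g,p)$ exist, because the constraints are weakly continuous in $H^1$. If $p\notin\Z$, then $u$ and $Du$ are linearly independent. Hence \eqref{GP} holds and $u$ is real analytic. Until Lemma~\ref{lem:nondeg} we assume $g>0$ and $p\in(0,1)$.

\subsection{Reduction to two parameters}

\begin{lemma}\label{lem:period}
The density $\rho=|u|^2$ of a minimizer has minimal period $2\pi$.
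\end{lemma}

\begin{proof}
Let $d=\min(p,1-p)$ and $\mathcal I(\rho)=\int(1-\rho)^2/\rho$. Suppose that $u=\sqrt\rho\,e^{i\varphi}$ has no zeros and has winding number $l$. The constraints give $\int(1-\rho)(\varphi'-p)=l-p\ne0$, so $\rho$ is not constant. As in Leggett's bound \cite{Leg}, the Cauchy--Schwarz inequality yields $\int\rho(\varphi'-p)^2\ge d^2/\mathcal I(\rho)$. Since $\|u'\|^2=p^2+\|(D-p)u\|^2$,
\[
\E(u)\ge\mathcal J(\rho):=p^2+\int|(\sqrt\rho)'|^2+\frac g2\int\rho^2+\frac{d^2}{\mathcal I(\rho)} .
\]
If $u$ has a zero, then $\mathcal I(\rho)=\infty$, and the same bound follows from $|(D-p)u|\ge||u|'|$.

Conversely, let $\rho$ be any smooth, positive, nonconstant density. Take $|l-p|=d$ and $\varphi'=p+(l-p)(1-\rho)/(\rho\,\mathcal I(\rho))$. This gives an admissible function with energy $\mathcal J(\rho)$. Approximating by $(\rho+\eps)/(1+\eps)$, we get $e(g,p)\le\mathcal J(\rho)$ also when $\rho$ has zeros. If the minimizer had $\rho(x)=\tilde\rho(nx)$ with $n\ge2$, then $\mathcal J(\tilde\rho)<\mathcal J(\rho)\le e(g,p)$, which is impossible.
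\end{proof}

\begin{lemma}\label{lem:red}
Each $u_{\alpha,\beta}$ solves \eqref{GP}, with $\xi,\mu$ real and smooth in $(\alpha,\beta)$. Each minimizer has the form $e^{i\vartheta}e^{ilx}u_{\alpha,\beta}(x-s)$ with $l\in\Z$.
\end{lemma}

\begin{proof}
Fix $t>0$. Let $f$ be meromorphic and $2\pi$-periodic, with $f(x+2it)=\sigma f(x)$ for some $\sigma\neq0$. Assume that its only singularities are simple poles on $it+2\pi\Z+2it\Z$, and let $\varrho$ be the residue at $it$. Integration around a period cell gives
\begin{equation}\label{cell}
(1-\sigma e^{2tn})\hat f_n=i\varrho\,e^{tn}.
\end{equation}
The function $f^*(x)=\overline{f(\bar x)}$ has multiplier $1/\bar\sigma$ and residue $\bar\varrho/\bar\sigma$ at $it$.

Let $u$ be a minimizer and $\psi=e^{-i\xi x/2}u$. Then $\psi''=(g\rho-\mu-\xi^2/4)\psi$. The two first integrals of this equation show that $j=\Im(\bar\psi\psi')$ is constant and that
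\[
(\rho')^2=2g\rho^3+c_2\rho^2+c_1\rho-4j^2 .
\]
As $\rho$ is periodic and not constant, the cubic has three distinct real roots. After a translation, $g\rho(x)=2\wp(x+it)+{\rm const}$. By Lemma~\ref{lem:period}, the lattice of $\wp$ is $2\pi\Z+2it\Z$.

The function $\psi'/\psi=(\rho'+2ij)/(2\rho)$ is therefore elliptic, with simple poles. Its residue is $-1$ at the poles of $\rho$. At a zero of $\rho$ we have $\rho'=\pm2ij$, so the residue is $0$ or $1$ (the zero is double if $j=0$). Hence $u$ extends to a function $f$ as above. Since $\rho=uu^*$ is elliptic, $\sigma$ is real. Comparing the double poles gives $g|\varrho|^2=2\sigma$, so $\sigma=e^{-2\alpha}$ with $\alpha\in\R$. By \eqref{cell}, $\alpha\notin t\Z$ and, up to a constant phase, $\hat u_n=(2g)^{-1/2}/\sinh(tn-\alpha)$. Shifting $n$ by an integer $l$, we can arrange $0<\alpha<t$.

Conversely, let $0<\alpha<t$. The series $\sum_{m\in\Z}e^{2\alpha m}(1-e^{-i(x-it+2imt)})^{-1}$ converges to a function $f$ as above, with $\sigma=e^{-2\alpha}$. By \eqref{cell}, $u=u_{\alpha,\beta}$ is a multiple of $f$, and its residue satisfies $g|\varrho|^2=2\sigma$. Thus the poles of order three cancel in $D^2u+g\,uu^*u$. We can choose $\xi,\mu\in\mathbb C$ so that $D^2u-\xi Du+g\,uu^*u-\mu u$ is entire, and then it vanishes by \eqref{cell}. The Fourier coefficients of $u$ are real and nonzero. The equations for $n=0,1$ therefore show that $\xi,\mu$ are real and smooth.
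\end{proof}

\subsection{Monotonicity of the mass--momentum map}

Let $I_1=\PP(u_{\alpha,\beta})$ and $I_0=\|u_{\alpha,\beta}\|^2-I_1$.

\begin{proposition}\label{prop:mono}
$I_0$ and $I_1$ are positive. The map $(\alpha,\beta)\mapsto(I_0,I_1)$ is injective on $(0,\infty)^2$, with invertible differential.
\end{proposition}

\begin{proof}
The function $W(s)=1/(2g\sinh^2s)$ is even, and it is decreasing and strictly convex for $s>0$. We have $|\hat u_n|^2=W(n\beta+(n-1)\alpha)$. Pairing $n$ with $-n$,
\[
I_1=\sum_{n\ge1}n\,\big[W(n\beta+(n-1)\alpha)-W(n\beta+(n+1)\alpha)\big].
\]
Hence $I_1>0$ and $\partial_\beta I_1<0$. The substitution $n\to1-n$ gives $I_0(\alpha,\beta)=I_1(\beta,\alpha)$, so $I_0>0$ and $\partial_\alpha I_0<0$. Moreover,
\[
\partial_\alpha I_1=\sum_{n\in\Z}n(n-1)W'(n\beta+(n-1)\alpha)=-\partial_\beta I_0 .
\]
The symmetric part of the Jacobian matrix is thus negative definite on a convex set.
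\end{proof}

For a solution $u$ of \eqref{GP}, let $B=D^2-\xi D+2g|u|^2-\mu$, and
\[
Lh=Bh+gu^2\bar h,\qquad \Q(h)=\Re\langle h,Lh\rangle,\qquad v=(D-p)u .
\]
By symmetry $L(iu)=L(u')=0$, and so $L(iv)=0$. Inner products are antilinear in the first entry, and orthogonal complements are complex.

\begin{lemma}\label{lem:nondeg}
Let $g\ge0$, and let $u$ be a minimizer. There is $c>0$ such that
\begin{equation}\label{gap}
\Q(h)\ge c\|h\|_{H^1}^2\qquad\text{for all }h\in H^1\cap\{u,v\}^\perp .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:waves} and Lemma~\ref{lem:nondeg}]
For $g=0$ we have $\E(f)-\PP(f)=\sum n(n-1)|\hat f_n|^2$. The minimizers are the admissible combinations of the modes $0$ and $1$, with $\xi=1$ and $\mu=0$. Both statements follow at once.

Let $g>0$. A minimizer has the form given in Lemma~\ref{lem:red}, with momentum $l+I_1$ and $0<I_1<1$. Hence $l=0$ and $(I_0,I_1)=(1-p,p)$, and Proposition~\ref{prop:mono} determines $(\alpha,\beta)$.

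By minimality, $\Q\ge0$ on the tangent space $\mathcal T=\{h:\Re\langle u,h\rangle=\Re\langle Du,h\rangle=0\}$. If $h\in\mathcal T$ and $\Q(h)=0$, then $Lh\in\R u+\R Du$. The solutions of this inclusion on the whole line form a real space of dimension six. Differentiating the family \eqref{uab} and the symmetries of \eqref{GP}, including Galilean boosts and dilations, we find the solutions
\[
iu,\quad u',\quad \partial_\alpha u,\quad \partial_\beta u,\quad ixu,\quad xu'+u .
\]
Since $iu$ and $u'$ are independent, a periodic combination cannot involve the last two. By Proposition~\ref{prop:mono}, a combination of the first four that lies in $\mathcal T$ cannot involve $\partial_\alpha u$ or $\partial_\beta u$. So the six solutions form a basis, and $h\in\R iu+\R iv$. Thus $\Q$ is positive definite on $\{u,v\}^\perp\subset\mathcal T$. As $\Q-\|\cdot\|_{H^1}^2$ is weakly continuous on $H^1$, \eqref{gap} follows.
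\end{proof}

\subsection{Momentum and coercivity}

From now on $u=u_{g,p}$. The density $|u|^2$ is even, since the $\hat u_n$ are real. Its order parameter is positive:
\[
r:=-\int e^{ix}|u|^2=-\sum_n\hat u_n\hat u_{n+1}=\frac1{g\sinh t}\quad(g>0),\qquad r=\sqrt{p(1-p)}\quad(g=0).
\]
Here we used $\sinh t/(\sinh s\,\sinh(s+t))=\coth s-\coth(s+t)$. Put $w=-r^{-1}u\sin x$. Then $w\perp u$, and
\begin{equation}\label{conj}
2\Im\langle w,v\rangle=\frac1r\int\sin x\,(|u|^2)'=1 .
\end{equation}

\begin{proposition}\label{prop:coer}
The map $(g,p)\mapsto(u,\xi,\mu)$ is continuous on $[0,\infty)\times(0,1)$, with values in $C^k\times\R^2$ for every $k$. For each $(g,p)$ there are $A,c>0$ with the following properties.
\begin{enumerate}
\item[(a)] If $\|f\|=1$, then
\[
\mathcal G(f):=\E(f)-e(g,p)-\xi(\PP(f)-p)+A(\PP(f)-p)^2\ge0,
\]
with equality only for $f=e^{i\vartheta}u(\cdot-s)$.
\item[(b)] If $h\perp u$, then $\Q(h)+A(2\Re\langle v,h\rangle)^2+r^2(2\Re\langle w,h\rangle)^2\ge c\|h\|_{H^1}^2$.
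\end{enumerate}
\end{proposition}

\begin{proof}
The constraints are regular at $u$, so $e$ is upper semicontinuous. Hence weak $H^1$ limits of minimizers, along convergent parameters, are minimizers. The conditions $\hat u_0\le0\le\hat u_1$ identify the limit. The multipliers converge by the equations for the modes $0$ and $1$, and \eqref{GP} upgrades the convergence to $C^k$.

By Proposition~\ref{prop:mono}, or explicitly if $g=0$, the function $e(g,\cdot)$ is smooth near $p$. Its derivative there is $\xi$. It is also nonnegative on $\R$. So for large $A$ we have $e(g,p')-e(g,p)-\xi(p'-p)+A(p'-p)^2>0$ for all $p'\ne p$, which gives (a).

For (b), write $h=h_\perp+(s_1+is_2)v$ with $h_\perp\in\{u,v\}^\perp$. Since $L(iv)=0$, \eqref{gap} gives $\Q(h)\ge c\|h_\perp\|_{H^1}^2-Cs_1^2$. We have $2\Re\langle v,h\rangle=2s_1\|v\|^2$. By \eqref{conj}, $2\Re\langle w,h\rangle=-s_2+O(|s_1|+\|h_\perp\|)$. The claim follows for large $A$.
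\end{proof}

\subsection{The reduced Bogoliubov Hamiltonian}

Let $\F$ and $\F_\perp$ be the bosonic Fock spaces over $u^\perp$ and $\{u,v\}^\perp$, viewed as subspaces of the Fock space over $L^2(\T)$. We use the standard notation $a(f)$, $a^*(f)$, $\dG$, and set
\[
a_x=\sum_ne^{inx}a(e^{in\cdot}),\qquad\phi(f)=a(f)+a^*(f),\qquad\N=\dG(1),\qquad\K=\dG(1+D^2).
\]
We write $T[F]$ for the value of the quadratic form $T$ at $F$. The form domain $Q(\K)$ is compactly embedded in $\F$. The normal ordered quantization of $\Q$ is the form
\[
\bH=\dG(B)+\frac g2\int\big(u^2a_x^*a_x^*+\bar u^2a_xa_x\big)\qquad\text{on }\F .
\]
By \eqref{pair} below,
\begin{equation}\label{lower}
|\bH[F]-\K[F]|\le C\|\K^{1/2}F\|\,\|(\N+1)^{1/2}F\| .
\end{equation}
Let $\bH_\perp$ be the restriction of $\bH$ to $\F_\perp$. We define
\begin{equation}\label{Hred}
\Hr=\bH_\perp-\frac{\Q(v)}{4\|v\|^2},\qquad\p=\phi(v),\qquad\q=\phi(w).
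\end{equation}
By \eqref{conj}, $[\q,\p]=i$.

We use the following result of Nam, Napi\'orkowski and Solovej \cite[Theorems 1 and 2]{NNS}. Let $\mathsf h>0$, and let $\mathsf k$ be a symmetric antilinear operator. Assume that $\mathsf h^{-1/2}\mathsf k\mathsf h^{-1/2}$ has norm less than one, and that it and $\mathsf k\mathsf h^{-1/2}$ are Hilbert--Schmidt. Then the normal ordered quantization of $\langle h,\mathsf hh\rangle+\Re\langle h,\mathsf kh\rangle$ is unitarily equivalent to a constant plus $\dG(\omega)$, with $\omega>0$.

These hypotheses hold whenever $\mathsf k$ is bounded and the form is comparable to $\|h\|_{H^1}^2$. To see this, compare the values at $h$ and $ih$, and use that $(1+D^2)^{-1}$ is trace class. Applying the result after subtracting a small multiple of $\|h\|_{H^1}^2$, we also see that the quantization is at least $c\K-C$. By \eqref{gap}, $\Hr$ therefore has form domain $Q(\K)\cap\F_\perp$ and eigenvalues $\lambda_0<\lambda_1\le\dots\to\infty$. By Proposition~\ref{prop:coer}(b),
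\begin{equation}\label{qcoer}
\bH+A\p^2+r^2\q^2\ge c\K-C .
\end{equation}

\begin{lemma}\label{lem:J}
For $0<\kappa\le1$ there is an isometry $\mathbb J$ from $\F_\perp$ onto $\ker(i\p+\kappa\q)$ such that $\mathbb J\psi\in Q(\K)$ if and only if $\psi\in Q(\K)$. In that case
\[
\bH[\mathbb J\psi]=\Hr[\psi]+c_*\kappa\|\psi\|^2,\qquad\|\p\,\mathbb J\psi\|^2=\tfrac\kappa2\|\psi\|^2,
\]
where $c_*\in\R$ does not depend on $\kappa$.
\end{lemma}

\begin{proof}
Identify $\F$ with $L^2(\R_y)\otimes\F_\perp$, where $y=i(a(v)-a^*(v))/(2\|v\|^2)$ and $\p=-i\partial_y$. The form $\Q$ is invariant under $h\mapsto h+s\,iv$ for $s\in\R$, so $\bH$ does not contain $y$. Since $:\!\p^2\!:\;=\p^2-\|v\|^2$, we get
\[
\bH=\Hr+\p\,\phi(f_1)+\frac{\Q(v)}{4\|v\|^4}\,\p^2,\qquad\q=y+\phi(f_2)+\gamma\p ,
\]
with smooth $f_1,f_2\in\{u,v\}^\perp$ and $\gamma\in\R$.

Let $\mathbb S=\exp(i\p\,\phi(f_2)+i\gamma\p^2/2)$. This is a Bogoliubov transformation of finitely many smooth modes, so it preserves $Q(\K)$. It commutes with $\p$, and
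\[
\mathbb S^*\q\,\mathbb S=y,\qquad\mathbb S^*\bH\,\mathbb S=\Hr+\p\,\phi(f_3)+2c_*\p^2
\]
for some $f_3$ and $c_*$. Set $\mathbb J\psi=\mathbb S(\chi\otimes\psi)$, where $\chi$ is the normalized multiple of $e^{-\kappa y^2/2}$. The claims follow from $\p[\chi]=0$ and $\|\p\chi\|^2=\kappa/2$.
\end{proof}

\section{Analysis of the many-body problem}\label{sec:many}

We fix sequences as in Theorem~\ref{thm:main} and take $N$ large. The quantities $u_N,\xi_N,r_N$ belong to $(g_N,p_N)$, while the objects of Section~\ref{sec:waves} belong to the limit $(g,p)$. Let
\[
K_N=H_N-Ne(g_N,p_N)-\xi_N(\PP_N-P_N),\qquad\p_N=\frac{\PP_N-P_N}{\sqrt N},\qquad\q_N=\sqrt N\,\Theta .
\]
On $\HH_{N,P_N}$ we have $\p_N=0$, and the eigenvalues of $K_N$ are $\epsilon_j(N)=E_j(N,P_N)-Ne(g_N,p_N)$.

Following \cite{LNSS}, every $F\in\HH_N$ can be written uniquely as $\sum_{n=0}^Nu_N^{\otimes(N-n)}\otimes_sF_n$, with $F_n$ orthogonal to $u_N$ in each variable. The unitary operator
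\[
T_N=1+2|u_N\rangle\langle u|-\frac{|u+u_N\rangle\langle u+u_N|}{1+\langle u,u_N\rangle}
\]
maps $u$ to $u_N$, and $T_N-1\to0$ as an operator from $L^2$ to $H^1$. The map $F\mapsto((T_N^*)^{\otimes n}F_n)_n$ identifies $\HH_N$ with the subspace $\{\N\le N\}$ of $\F$, and we use this identification without further mention. On $\HH_N$ we then have $\N=\dG(1-|u_N\rangle\langle u_N|)$ and $\K\le C\,\dG(1+D^2)$.

\begin{lemma}\label{lem:exp}
There is a sequence $\eps_N\to0$ such that, for $F\in\HH_N\cap Q(\K)$,
\begin{multline}\label{exp}
|K_N[F]-\bH[F]|+\|(\p_N-\p)F\|^2+\|(\q_N-\q)F\|^2+\|(\sqrt N\Im Z-r\q)F\|^2\\
\le C\Big\langle F,\Big(\eps_N+\sqrt{\tfrac{\N+1}N}\Big)(\K+1)F\Big\rangle .
\end{multline}
Moreover, for every bounded one-body operator $O$,
\begin{equation}\label{one}
\big\|\big(\dG(O)-N\langle u_N,Ou_N\rangle\big)F\big\|\le C\sqrt N\,\|O\|\,\|(\N+1)^{1/2}F\| .
\end{equation}
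\end{lemma}

The proof is in Appendix~\ref{app}. We shall localize in $\N$ as follows. Take smooth $f_1,f_2$ with $f_1^2+f_2^2=1$, $f_1=1$ on $[0,\frac12]$ and $f_1=0$ on $[1,\infty)$. Put $F^{(i)}=f_i(\N/M)F$. Let $T$ be one of the forms $K_N$, $\p_N^2$, $N(\Im Z)^2$. It changes $\N$ by at most two, and it is bounded by $C(\K+1)$ because of \eqref{exp}. Its localization error has the blocks of $T$, multiplied by $\frac12\sum_i(f_i(n/M)-f_i(n'/M))^2$. Therefore
\begin{equation}\label{IMS}
\big|T[F]-T[F^{(1)}]-T[F^{(2)}]\big|\le CM^{-2}(\K+1)[F].
\end{equation}

\subsection{An a priori estimate}

We use the quantum de Finetti theorem in the following form \cite[Section~2]{LNR}. Suppose that the one-particle density matrices of a sequence of bosonic states are precompact in trace norm. Then, along a subsequence, there is a probability measure $\nu$ on the unit sphere of $L^2$ such that, for every $k$, the $k$-particle density matrices $\gamma_N^{(k)}$ converge in trace norm to $\int|f^{\otimes k}\rangle\langle f^{\otimes k}|\,d\nu(f)$. By the method of moments, for bounded self-adjoint $O$ the law of $\dG(O)/N$ then converges to the law of $\langle f,Of\rangle$ under $\nu$.

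\begin{lemma}\label{lem:dF}
Let $F_N$ be normalized, with $\limsup N^{-1}(K_N+A\p_N^2)[F_N]\le0$. Then this quantity tends to zero. The above theorem applies, and every limit measure $\nu$ is carried by the functions $e^{i\vartheta}u(\cdot-s)$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{kin}
K_N\ge\tfrac12\dG(D^2)-CN .
\end{equation}
So the kinetic energy per particle is bounded, which gives the precompactness. The energy $H_N[F_N]/N$ is the trace of a nonnegative two-body form against $\gamma_N^{(2)}$. By Fatou's lemma, its lower limit is at least $\int\E\,d\nu$.

Let $D_R=D1_{|D|\le R}$. The operators $\PP_N$ and $\dG(D_R)$ commute, and $|\PP_N-\dG(D_R)|\le\dG(D^2)/R$. Hence the law of $\PP_N/N$ converges to that of $\PP(f)$. The function $s\mapsto-\xi(s-p)+A(s-p)^2$ is continuous and bounded below. Altogether,
\[
\liminf N^{-1}(K_N+A\p_N^2)[F_N]\ge\int\mathcal G\,d\nu .
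\]
Proposition~\ref{prop:coer}(a) concludes the proof.
\end{proof}

Let $V(z)=(\Im z)^2+(\Re z)_-^2$. Note that $V(Z)\le\min\{\Theta^2,|Z|^2\}$.

\begin{proposition}\label{prop:apriori}
On $\HH_N$ we have $K_N+A\p_N^2+NV(Z)\ge c\K-C$.
\end{proposition}

\begin{proof}
Let $\|F\|=1$ and $T=K_N+A\p_N^2+N(\Im Z)^2$. We localize with $M=\delta N$. By \eqref{exp} and \eqref{qcoer}, we can fix $\delta$ so small that
\begin{equation}\label{in}
T[F^{(1)}]\ge c\K[F^{(1)}]-C .
\end{equation}

Choose $h\in C_c^\infty(\R)$ with $0\le h(s)\le s_-$ and $h(-r)>0$, and let $T'=T+\frac N2h(\Re Z)^2$. We claim that $T'\ge cN$ on the subspace $\{\N\ge\delta N/2\}$. If not, Lemma~\ref{lem:dF} applies to a sequence of states in this subspace, and the two penalizations vanish $\nu$-almost everywhere. The order parameter of $u(\cdot-s)$ is $re^{is}$, so $\nu$ is carried by the multiples of $u$. Then the expectation of $\N/N$ tends to zero, a contradiction. Combining the claim with \eqref{kin} gives
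\begin{equation}\label{out}
T'[F^{(2)}]\ge c\K[F^{(2)}] .
\end{equation}

Finally, $\|[\Re Z,\N/N]\|\le2/N$. Writing both functions as Fourier integrals, we obtain $\|[h(\Re Z),f_2(\N/M)]\|\le C/N$. Hence
\[
N(\Re Z)_-^2[F]\ge\tfrac N2\,h(\Re Z)^2[F^{(2)}]-C/N .
\]
Add this inequality to \eqref{in} and \eqref{out}, and use \eqref{IMS}. The error $CN^{-2}\K[F]$ is absorbed.
\end{proof}

\subsection{Analysis in the frame of the soliton}

Translating all particles by $s$ shifts $\Theta$ by $s$. So multiplication by $e^{ik\Theta}$ maps $\HH_{N,P}$ unitarily onto $\HH_{N,P+k}$. It follows that $f\otimes\Psi\mapsto f(\Theta)\Psi$ extends to a unitary map
\begin{equation}\label{fact}
L^2(\T)\otimes\HH_{N,P_N}\to\HH_N ,
\end{equation}
under which $\q_N=\sqrt N\theta$ and $\p_N=-iN^{-1/2}\partial_\theta$.

For $0<\kappa\le1$, let $\chi_N$ be the normalized multiple of $e^{-\kappa N\theta^2/2}$ on $(-\pi,\pi]$. It is Lipschitz on $\T$, and
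\begin{equation}\label{chi}
N\int\theta^2\chi_N^2\le\frac1{2\kappa},\qquad\frac1N\int|\chi_N'|^2\le\frac\kappa2 .
\end{equation}
The map $J\Psi=\chi_N(\Theta)\Psi$ is isometric on each sector. If $\Psi\in\HH_{N,P_N}$, then $(i\p_N+\kappa\q_N)J\Psi=0$.

The angle $\Theta$ is singular at $Z=0$, with $|\nabla\Theta|^2\le1/(N|Z|^2)$. We therefore take smooth functions $\zeta_1,\zeta_2\ge0$ of $|Z|$ with $\zeta_1^2+\zeta_2^2=1$, such that $\zeta_1=0$ for $|Z|\le\eta$ and $\zeta_1=1$ for $|Z|\ge2\eta$. They preserve the sectors, and $|\nabla\zeta_i|^2\le C/N$. The usual IMS formula gives
\begin{equation}\label{IMS2}
K_N[\Psi]\ge K_N[\zeta_1\Psi]+K_N[\zeta_2\Psi]-\frac CN\|\Psi\|^2 .
\end{equation}

\begin{lemma}\label{lem:mod}
For a suitable $\eta>0$, there are $c,C_0>0$ such that
\begin{equation}\label{B}
\mathcal B_N:=K_N+A\p_N^2+C_0\ge cN\zeta_2^2\qquad\text{on }\HH_N .
\end{equation}
If $\Psi\in\HH_{N,P_N}$ is normalized and $K_N[\Psi]\le\Lambda$, then $F=J\zeta_1\Psi$ satisfies
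\begin{equation}\label{F}
\|\zeta_2\Psi\|^2\le\frac{C_\Lambda}N,\qquad K_N[F]\le K_N[\Psi]+C\kappa+\frac CN,\qquad\|\p_NF\|^2\le\frac\kappa2,\qquad\K[F]\le C_{\kappa,\Lambda},
\end{equation}
where $C$ does not depend on $\kappa$.
\end{lemma}

\begin{proof}
By \eqref{one}, $N|Z-r_N|^2\le C(\K+1)$. On the support of $\zeta_2$ we have $V(Z)\le4\eta^2$, and $|Z-r_N|\ge r/2$ if $\eta$ is small. For small $\eta$, Proposition~\ref{prop:apriori} thus gives
\begin{equation}\label{z2}
(K_N+A\p_N^2)[\zeta_2\Psi]\ge cN\|\zeta_2\Psi\|^2 .
\end{equation}

Now let $\Psi$ lie in any sector, and put $\Psi_1=\zeta_1\Psi$. Then
\[
|\nabla J\Psi_1|^2=\chi_N^2|\nabla\Psi_1|^2+\chi_N\chi_N'\,\nabla\Theta\cdot\nabla|\Psi_1|^2+|\chi_N'|^2|\nabla\Theta|^2|\Psi_1|^2 .
\]
The factors that multiply $\chi_N^2$, $\chi_N\chi_N'$ and $|\chi_N'|^2$ are translation invariant, and so is the interaction energy density of $\Psi_1$. Average over translations, using $\int\chi_N^2=1$, $\int\chi_N\chi_N'=0$ and \eqref{chi}. We obtain
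\begin{gather*}
K_N[J\Psi_1]\le K_N[\Psi_1]+\frac{\kappa}{2\eta^2}\|\Psi_1\|^2,\qquad NV(Z)[J\Psi_1]\le\frac1{2\kappa}\|\Psi_1\|^2,\\
\p_N^2[J\Psi_1]\le\p_N^2[\Psi_1]+\frac\kappa2\|\Psi_1\|^2 .
\end{gather*}
Proposition~\ref{prop:apriori}, applied to $J\Psi_1$ with $\kappa=1$, yields $(K_N+A\p_N^2)[\Psi_1]\ge-C\|\Psi_1\|^2$. With \eqref{IMS2} and \eqref{z2} this proves \eqref{B} in each sector, hence on $\HH_N$.

The first bound in \eqref{F} follows from \eqref{B}. The next two follow from the displayed estimates, since $K_N[\Psi_1]\le K_N[\Psi]+C/N$ by \eqref{IMS2} and \eqref{z2}. The last one is again Proposition~\ref{prop:apriori}.
\end{proof}

\subsection{Convergence of the spectrum}

\begin{proposition}\label{prop:up}
$\limsup\epsilon_j(N)\le\lambda_j$.
\end{proposition}

\begin{proof}
Let $\psi$ be a unit vector in the span of the first $j+1$ eigenvectors of $\Hr$. All limits below are uniform in $\psi$. Put $F_N=1_{\N\le\sqrt N}\,\mathbb J\psi$ and $G_N=\zeta_1F_N$. By \eqref{exp} and Lemma~\ref{lem:J},
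\[
\mathcal B_N[F_N]\to\Hr[\psi]+C_0+(c_*+\tfrac A2)\kappa,\qquad\|\p_NF_N\|^2\to\tfrac\kappa2,\qquad(i\p_N+\kappa\q_N)F_N\to0 .
\]
The cutoff $\zeta_1$ commutes with $\p_N$ and $\q_N$. By \eqref{B} and \eqref{IMS2}, we have $\|G_N\|\to1$ and $\mathcal B_N[G_N]\le\mathcal B_N[F_N]+C/N$.

Our trial state is $J^*G_N\in\HH_{N,P_N}$. The measure $\chi_N^2\,d\theta$ on $(-\pi,\pi)$ is uniformly log-concave, so it satisfies the Poincar\'e inequality with constant $1/(2\kappa N)$ \cite{BL}. In the representation \eqref{fact}, this reads
\[
\|G_N\|^2-\|J^*G_N\|^2\le\frac1{2\kappa}\|(i\p_N+\kappa\q_N)G_N\|^2 .
\]
Hence $\|J^*G_N\|\to1$.

To bound the energy, write $G_N=\sum_ke^{ik\Theta}\Psi_k$, with $\Psi_k\in\HH_{N,P_N}$ supported in $\{|Z|\ge\eta\}$. Then $J^*G_N=\sum_k\hat\chi_N(k)\Psi_k$. Since $\mathcal B_N\ge0$, the Cauchy--Schwarz inequality gives $\mathcal B_N[J^*G_N]\le\sum_k\mathcal B_N[\Psi_k]$.

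For fixed $k$, the function $b(s)=\mathcal B_N[e^{is\Theta}\Psi_k]$ of $s\in\Z$ is nonnegative. It is a quadratic polynomial, with leading coefficient $0\le b_2\le C\|\Psi_k\|^2/N$. For every integer $\ell\ge1$,
\[
b(k)=\frac{\ell}{\ell+1}\,b(0)+\frac{1}{\ell+1}\,b\big((\ell+1)k\big)-b_2\ell k^2 .
\]
Therefore $b(0)\le(1+1/\ell)(b(k)+b_2\ell k^2)$. Summing over $k$,
\[
\mathcal B_N[J^*G_N]\le\Big(1+\frac1\ell\Big)\big(\mathcal B_N[G_N]+C\ell\,\|\p_NG_N\|^2\big).
\]
The map $\psi\mapsto J^*G_N$ is linear and asymptotically isometric. By the min-max principle,
\[
\limsup\epsilon_j(N)+C_0\le(1+1/\ell)(\lambda_j+C_0+C\ell\kappa).
\]
Let $\kappa\to0$, and then $\ell\to\infty$.
\end{proof}

\begin{proposition}\label{prop:low}
$\liminf\epsilon_j(N)\ge\lambda_j$.
\end{proposition}

\begin{proof}
Pass to a subsequence along which $\epsilon_j(N)$ tends to its lower limit $\epsilon$. It is finite by \eqref{B} and Proposition~\ref{prop:up}. Let $\Psi_{N,0},\dots,\Psi_{N,j}$ be the first orthonormal eigenfunctions in $\HH_{N,P_N}$. By \eqref{F}, the vectors $J\zeta_1\Psi_{N,i}$ are asymptotically orthonormal and bounded in $Q(\K)$. Along a further subsequence they converge in $\F$ to orthonormal vectors $\Phi_i\in Q(\K)$.

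Fix a unit vector $\Phi=\sum c_i\Phi_i$, and let $F_N=\sum c_iJ\zeta_1\Psi_{N,i}$. Test the identity $(i\p_N+\kappa\q_N)F_N=0$ against vectors of $Q(\K)$ with finitely many particles, and use \eqref{exp}. This gives $(i\p+\kappa\q)\Phi=0$. Thus $\Phi=\mathbb J\psi$, where $\psi$ ranges over the unit sphere of a space of dimension $j+1$.

We now localize with a fixed $M$. We have $\|F_N^{(2)}\|^2\le C_\kappa/M$. By \eqref{IMS}, \eqref{B} and \eqref{F},
\[
\epsilon_j(N)+C\kappa+o(1)\ge(K_N+A\p_N^2)[F_N]\ge K_N[F_N^{(1)}]-\frac{C_\kappa}M .
\]
By \eqref{exp}, $K_N[F_N^{(1)}]=\bH[F_N^{(1)}]+o(1)$. By \eqref{lower}, $\bH$ is a closed semibounded form on $\{\N\le M\}$, so it is lower semicontinuous there. Hence $\epsilon+C\kappa\ge\bH[\Phi^{(1)}]-C_\kappa/M$.

As $M\to\infty$, $\Phi^{(1)}\to\Phi$ in $Q(\K)$. Lemma~\ref{lem:J} then gives $\Hr[\psi]\le\epsilon+C\kappa$. By the min-max principle $\lambda_j\le\epsilon+C\kappa$, and $\kappa$ is arbitrary.
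\end{proof}

\subsection{Emergence of the soliton}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is contained in Propositions~\ref{prop:up} and~\ref{prop:low}.

\smallskip
\emph{(b)} Write $\Psi=\Psi_N$, take $\kappa=1$, and let $F=J\zeta_1\Psi$. By (a) and \eqref{F},
\begin{equation}\label{cond}
\N[F]\le C,\qquad\|(1-\zeta_1)\Psi\|^2\le\|\zeta_2\Psi\|^2\le C/N .
\end{equation}
Let $Y$ be the difference inside the absolute value in \eqref{shot}. It is translation invariant, so $\|Y\zeta_1\Psi\|=\|YF\|$. Moreover,
\[
|Y|\le\|\varphi'\|_\infty|\Theta|+\Big|\frac1N\sum_j\varphi(x_j)-\int\varphi|u_N|^2\Big| .
\]
Now \eqref{chi}, \eqref{one} and \eqref{cond} give \eqref{shot}.

Next, let $\Pi$ and $\Pi'$ be the projections, in the variable $x_1$, on $u_N$ and on $u_N(\cdot-\Theta')$. The left-hand side of \eqref{last} is $\|(1-\Pi')\Psi\|^2$. The function $(1-\Pi')\Psi$ has total momentum $P_N$, so its modulus is translation invariant. For fixed $x'$ we have $\|\Pi'-\Pi\|\le C|\Theta'|$. Using \eqref{chi},
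\[
\|(1-\Pi')\Psi\|=\|(1-\Pi')\chi_N(\Theta')\Psi\|\le\|(1-\Pi)\chi_N(\Theta')\Psi\|+CN^{-1/2}.
\]
We split
\[
\chi_N(\Theta')\Psi=F+\big(\chi_N(\Theta')-\chi_N(\Theta)\big)\zeta_1\Psi+\chi_N(\Theta')(1-\zeta_1)\Psi .
\]
For the first term, $\|(1-\Pi)F\|^2=\N[F]/N\le C/N$. For the second, the difference $\Theta'-\Theta$ is translation invariant, and it is $O(1/N)$ modulo $2\pi$ on the support of $\zeta_1$. Averaging over translations bounds the squared norm of this term by $CN^{-2}\int|\chi_N'|^2\le C/N$. The third term has the same norm as $(1-\zeta_1)\Psi$. This proves \eqref{last}.

Finally, Lemma~\ref{lem:dF} applies to $\Psi_N$. Its density matrices commute with translations, so each limit measure can be replaced by its average over translations. This identifies the limit.

\smallskip
\emph{(c)} For large $N$ we have $E_1(N,P)>E_0(N,P)$ for all $g\le g_0$ and $P/N\in I$. Otherwise a convergent sequence of parameters would contradict (a), since $\lambda_1>\lambda_0$.

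The type II state with $0<P<N$ is an eigenfunction in $\HH_{N,P}$ whose energy is continuous in $g\ge0$. At $g=0$ it has $P$ particles in the mode $1$ and the others in the mode $0$ \cite{Lieb,YY,Dor}. Its energy is then $P=E_0(N,P)$. The eigenvalues $E_0$ and $E_1$ are continuous in $g$ and do not meet on $[0,g_0]$. Hence the type II energy equals $E_0$ on the whole interval.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:exp}}\label{app}

Let $e_n=e^{inx}$. Since $\sum(1+n^2)^{-1}<\infty$, we have $\sum_n\|a(e_n)F\|\le C\|\K^{1/2}F\|$. For every bounded antilinear $\mathsf k$, this implies
\begin{equation}\label{pair}
\Big|\sum_n\langle F',a(\mathsf ke_n)a(e_n)F\rangle\Big|\le C\|\mathsf k\|\,\|(\N+1)^{1/2}F'\|\,\|\K^{1/2}F\| .
\end{equation}
It also gives $\sup_x\|a_xF\|\le C\|\K^{1/2}F\|$, and therefore
\begin{equation}\label{quart}
\int\|a_xa_xF\|^2\le C\langle F,\N\K F\rangle .
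\end{equation}

We first work in the Fock space over $u_N^\perp$, before applying $T_N^*$, and we drop the index $N$ from $u,g,\xi,\mu$. The decomposition of \cite{LNSS} acts by
\[
a^*(u)a(u)\mapsto N-\N,\qquad a^*(f)a(u)\mapsto a^*(f)\sqrt{N-\N}\quad(f\perp u).
\]
Insert these rules into $H_N-\xi\PP_N=\dG(D^2-\xi D)+\frac{g}{2(N-1)}\int a_x^*a_x^*a_xa_x$. By \eqref{GP}, the leading linear terms cancel, and $\mu=\langle u,(D^2-\xi D)u\rangle+g\int|u|^4$. The constant term cancels because $\PP(u)=P_N/N$. We find
\[
K_N=\bH^{(N)}+\frac g2\|u\|_4^4\frac{\N(\N-1)}{N-1}-2g\,\dG(|u|^2)\frac{\N-1}{N-1}+\frac{g}{2(N-1)}\int a_x^*a_x^*a_xa_x+R+R^*,
\]
where $\bH^{(N)}$ is the form $\bH$ built on $u_N$, and
\begin{multline*}
R=-g\,a^*(|u|^2u)\frac{\N\sqrt{N-\N}}{N-1}+\frac g2\int u^2a_x^*a_x^*\Big(\frac{\sqrt{(N-\N)(N-\N-1)}}{N-1}-1\Big)\\
+\frac g{N-1}\int u\,a_x^*a_x^*a_x\,\sqrt{N-\N}.
\end{multline*}
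The bracket in the second term is at most $(\N+1)/(N-1)$ in absolute value. We use \eqref{pair} for that term, and \eqref{quart} with the Cauchy--Schwarz inequality for the cubic and quartic terms. Since $\N\le\min\{N,\K\}$, every remainder is bounded as a form by $C\sqrt{(\N+1)/N}\,(\K+1)$.

For a self-adjoint one-body operator $O$, put $\tilde O=O-\langle u,Ou\rangle$, and let $O_\perp$ be the compression of $\tilde O$ to $u^\perp$. The same rules give
\[
N^{-1/2}\dG(\tilde O)=a^*(\tilde Ou)\sqrt{1-\N/N}+\sqrt{1-\N/N}\,a(\tilde Ou)+N^{-1/2}\dG(O_\perp).
\]
This proves \eqref{one}. We also have $\dG(O_\perp)^2\le\N\dG(O_\perp^2)$. Hence, for $O=D$ and $O=-\sin x$,
\[
\big\|\big(N^{-1/2}\dG(\tilde O)-\phi(\tilde Ou)\big)F\big\|^2\le\frac CN\langle F,(\N+1)(\K+1)F\rangle .
\]
These two choices correspond to $\p_N$ and $\sqrt N\Im Z$.

On the unit disc, $|\arg z-\Im z/r_N|\le C|z-r_N|^2$. Since $Z$ changes $\N$ by at most one, two applications of \eqref{one} give
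\[
\|(\q_N-\sqrt N\Im Z/r_N)F\|\le CN^{-1/2}\|(\N+1)F\| .
\]

It remains to conjugate by $T_N$. By Proposition~\ref{prop:coer}, the one-body part of $\bH^{(N)}$ then converges to that of $\bH$ as a form on $H^1$. The pairing operator converges in norm, the vectors $\tilde Ou_N$ converge in $L^2$, and $r_N\to r$. By \eqref{pair}, these changes contribute at most $\eps_N(\K+1)$ to \eqref{exp}, with $\eps_N\to0$. \qed

\end{document}
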